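\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Extremal points of spherical orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group of isometries of $\Sph^{n-1}$ has at most $2^{n/2+o(n)}$ maximal stabilizers up to conjugation.
The exponent is sharp: the quotient can have $2^{n/2}$ extremal points.
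\end{abstract}
\maketitle

\section{Introduction}

This note determines how fast the number of deepest singularities of a spherical orbifold can grow with the dimension.
For a finite group $G<\mathrm O(n)$, consider the stabilizers of the points of $\Sph^{n-1}$, and let $\mu(G)$ be the number of conjugacy classes of the maximal ones.
The remaining terminology is explained in Section~\ref{sec:def}.

\begin{theorem}\label{thm:sphere}
For every $\eps>0$ and all sufficiently large $n$, every finite group $G<\mathrm O(n)$ satisfies
\[\mu(G)\le 2^{(\frac12+\eps)n}.\]
The same bound holds for the number of extremal points of $\Sph^{n-1}/G$.

If $n\ge4$ is a power of $2$, then there is a finite group $G<\mathrm O(n)$ for which both numbers are at least $2^{n/2}$.
\end{theorem}

For comparison, $\mu(G)=n$ if $G$ is a reflection group of rank $n$.
At the other end, a general Alexandrov space of curvature $\ge1$ and dimension $n-1$ can have more than $2^{n-2}$ extremal points; see the last section.
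So orbifolds attain roughly the square root of what the curvature bound permits.

The answer is different for groups that preserve a lattice.

\begin{theorem}\label{thm:lattice}
There are absolute constants $C>c>0$ such that, for every $n\ge2$, the maximum of $\mu(G)$ over all finite groups $G<\GL_n(\ZZ)$ lies between
$2^{cn/\sqrt{\log n}}$ and $2^{Cn/\sqrt{\log n}}$.
\end{theorem}

The question comes from the Euclidean case.
Perelman \cite{perelman}, adapting an argument of Danzer and Gr\"unbaum \cite{DG}, showed that a nonnegatively curved Alexandrov space of dimension $n$ has at most $2^n$ extremal points.
Lebedeva \cite{lebedeva} proved that equality occurs only for flat orbifolds; her proof uses the local characterization of polyhedral spaces given by Lebedeva and Petrunin \cite{LP}.
It is an open problem whether a discrete group of isometries of $\RR^n$ has at most $2^n$ maximal finite subgroups up to conjugation; see \cite[Problem~5]{gallery} and \cite{KLP}.
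Perelman's bound covers the subgroups that fix a single point.
For all strata together, bounds that depend only on $n$ were obtained by Samet \cite{samet} for linear actions and by Fujioka \cite{fujioka} for Alexandrov spaces.

Theorem~\ref{thm:sphere} settles the spherical version of this problem at the level of exponents.
We do not solve the Euclidean version.
However, we obtain the expected exponent for the strata of any fixed dimension, without assuming maximality.

\begin{corollary}\label{cor:flat}
Let $\Gamma$ be a crystallographic group in $\RR^n$, $n\ge2$.
Then the $k$-dimensional affine subspaces that are fixed point sets of subgroups of $\Gamma$ form at most
\[2^{\,n-k+Ckn/\sqrt{\log n}}\]
orbits.
In particular, for fixed $k$, there are at most $2^{n+o(n)}$ conjugacy classes of maximal finite subgroups whose fixed point set has dimension at most $k$.
\end{corollary}

The upper bounds in these three statements use the classification of finite simple groups.

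\parbf{Idea of the proof.}
The space $\CC^{n/2}$ contains a flat torus of dimension $n/2$, and its quotient by a suitable finite diagonal group has as many special points as Perelman's bound allows.
This gives the example.
For the upper bound we show that such tori are the only source of exponential growth.
We reduce to a group that permutes blocks and acts on each block as a small group, up to a circle of rotations.
A fixed vector is then described by a word, with one letter for each block, and by a point on a flat torus.
Perelman's bound counts the points on the torus.
The main step is to show that only subexponentially many words are needed.

\parbf{Sources of the method.}
The ordering in Lemma~\ref{lem:chains} is due to Bryant, Kov\'acs and Robinson \cite{BKR}.
They used it to bound the number of generators of a submodule of an induced module; see also \cite{LMM}.
Our lemma is a nonlinear version of their estimate.
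The groups in the lower bound of Theorem~\ref{thm:lattice} are of the kind used by Kov\'acs and Newman \cite{KN}.
The treatment of primitive groups follows Collins \cite{collins} and Green \cite{green}; we include it because we need it over $\QQ$ and $\RR$, and with a different threshold.

\section{Definitions}\label{sec:def}

Logarithms are taken to base $2$.
The letter $C$ denotes a positive absolute constant that may change from line to line.
The field $\KK$ is either $\QQ$ or $\RR$.

\parbf{Fixed subspaces.}
Let a finite group $G$ act linearly on a finite-dimensional space $V$ over $\KK$; the action need not be faithful.
A \emph{fixed subspace} is the set $\Fix F$ of all vectors fixed by a subgroup $F\le G$.
An intersection of fixed subspaces is a fixed subspace.
Hence distinct minimal nonzero fixed subspaces meet only at $0$.

Minimal nonzero fixed subspaces correspond to maximal stabilizers of nonzero vectors, so they form $\mu(G)$ orbits.
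This number does not change if scalars are extended from $\QQ$ to $\RR$.

A $G$-invariant set $X\subset V$ is called \emph{spanning} if every fixed subspace $L$ is spanned by $L\cap X$.
Let $\sigma(V)$ be the least number of orbits in a spanning set.
Then
\begin{equation}\label{eq:sigma}
\mu(G)\le\sigma(V),\qquad
\sigma(V\oplus V')\le\sigma(V)+\sigma(V'),\qquad
\sigma(V)\le\sigma(V^+),
\end{equation}
where in the last inequality $V$ is a quotient of $V^+$.
The last inequality holds since, by averaging, an equivariant linear surjection is also surjective on $F$-fixed vectors.

\parbf{Extremal points and vertices.}
A point of an Alexandrov space is \emph{extremal} if its space of directions has diameter at most $\pi/2$.
The image of $v$ in $\Sph^{n-1}/G$ is extremal if and only if the line $\RR v$ is a fixed subspace; compare \cite[1.4]{lebedeva}.
Thus $\Sph^{n-1}/G$ has at most $2\mu(G)$ extremal points.

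Suppose a discrete group acts isometrically on a Euclidean space or on a flat torus.
A point is called a \emph{vertex} if its stabilizer fixes no nonzero tangent vector.

\parbf{Blocks.}
Suppose $V=U_1\oplus\dots\oplus U_r$ and $G$ permutes the summands transitively; that is, $V$ is induced from $U_1$.
The spaces $U_i$ are called \emph{blocks}.
The image of the stabilizer of $U_1$ in $\GL(U_1)$ is called the \emph{block group}.

An irreducible representation is \emph{primitive} if it has no such decomposition with $r\ge2$.
Every irreducible representation is induced from a primitive one.

\parbf{Words.}
Suppose a finite group $G$ acts on a finite set $\Omega_1\sqcup\dots\sqcup\Omega_r$ and permutes its nonempty parts $\Omega_i$.
The parts are called \emph{alphabets}, their elements \emph{letters}, and the indices $i$ \emph{positions}.
A \emph{word} is a choice $x$ of one letter $x_i\in\Omega_i$ for each position.
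The group acts on positions and on words, and $(gx)_{gi}=g(x_i)$.

A word is \emph{symmetric} if its stabilizer induces the same permutation group on the positions as $G$ does.
A \emph{homogeneous transversal} is a set of letters that is an orbit of a subgroup of $G$ and meets each alphabet at most once.

\section{Preliminary statements}

\parbf{Flat orbifolds.}
The following case of Perelman's theorem is contained in \cite[1.4 and 1.6]{lebedeva}.
We recall its short proof.

\begin{lemma}\label{lem:vertices}
The vertices of a crystallographic group in $\RR^\ell$ form at most $2^\ell$ orbits.
The same holds for an isometric action of a finite group on a flat $\ell$-torus.
\end{lemma}

\begin{proof}
The second statement follows from the first by lifting the action.
Let $\Gamma$ be the crystallographic group, and let $Y$ be a union of finitely many orbits of vertices.
Take $p,q\in Y$ and a point $x$ in the Voronoi cell of $p$ with respect to $\Gamma p$.
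The orbit of $p$ under the stabilizer $\Gamma_q$ has barycenter $q$.
Averaging $|x-p|^2\le|x-gp|^2$ over $g\in\Gamma_q$, we get
\[|x-p|^2\le|x-q|^2+|p-q|^2.\]
Equivalently, the midpoint of $[px]$ is at least as close to $p$ as to $q$.
So the Voronoi cell of $p$ with respect to $Y$ contains a half-size copy of its cell with respect to $\Gamma p$.
Hence the cells of each orbit in $Y$ have density at least $2^{-\ell}$.
\end{proof}

\parbf{Counting words.}
Order the set $\{0,\dots,q-1\}^e$ coordinatewise.
By \cite{BTK}, it splits into chains in which consecutive elements differ by $1$ in one coordinate, and the number of these chains is the largest coefficient of $(1+z+\dots+z^{q-1})^e$.
This coefficient is at most
\begin{equation}\label{eq:width}
C\,\frac{q^e}{q\sqrt e}
\end{equation}
for all $q\ge2$ and $e\ge1$; see for example \cite{MR}.

\begin{lemma}\label{lem:chains}
Suppose a finite group $K$ acts on words with $R$ positions and alphabets of size at most $\omega$.
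Assume that $K$ permutes the positions as a $q$-group $S$, where $q$ is prime, and that every orbit of $S$ has at least $q^t$ elements, $t\ge1$.
Then the symmetric words form at most $\omega^{CR/(q\sqrt t)}$ orbits.
\end{lemma}

\begin{proof}
First we order the positions.
Take a position $i$, and let its orbit have $q^e$ elements.
Choose subgroups $S=S_0>S_1>\dots>S_e$, each normal of index $q$ in the preceding one, so that $S_e$ is the stabilizer of $i$.
Choose $s_j\in S_{j-1}\setminus S_j$.
Identify the orbit with $\{0,\dots,q-1\}^e$ by
\[\alpha=(\alpha_1,\dots,\alpha_e)\longmapsto s_1^{\alpha_1}\cdots s_e^{\alpha_e}i.\]
Order each orbit lexicographically and place the orbits one after another.
Denote the resulting linear order by $<$.
Write $\beta\lessdot\alpha$ if these positions lie in one orbit and $\beta$ is obtained from $\alpha$ by subtracting $1$ from one coordinate.

If $\beta\lessdot\alpha$, then there is $s\in S$ such that
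\begin{equation}\label{eq:shift}
s\alpha=\beta
\qquad\text{and}\qquad
s\{\,\gamma:\gamma<\alpha\,\}\supset\{\,\gamma:\gamma<\beta\,\}.
\end{equation}
Indeed, suppose they differ in the $j$-th coordinate.
Put $h_k=s_1^{\alpha_1}\cdots s_k^{\alpha_k}$ and $s=h_{j-1}s_j^{-1}h_{j-1}^{-1}$.
The element $s$ preserves the earlier orbits.
For $k<j$ it lies in $h_{k-1}S_kh_{k-1}^{-1}$, because $S_k$ is normal in $S_{k-1}$.
So, for every $c$, it preserves the set of positions that start with $(\alpha_1,\dots,\alpha_{k-1},c)$.
Finally, on the positions that start with $(\alpha_1,\dots,\alpha_{j-1},c)$ for $c\ge1$, it subtracts $1$ from the $j$-th coordinate and keeps the others.
These three properties give \eqref{eq:shift}.

Let $B$ be the kernel of $K\to S$, and let $\mathcal X$ be the set of symmetric words; we may assume that it is nonempty.
The set $\mathcal X$ is $K$-invariant, and $Ky=By$ for every $y\in\mathcal X$.
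For $x\in\mathcal X$ and a position $\alpha$, consider the following sets of letters:
\begin{align*}
A_\alpha(x)&=\{\,y_\alpha: y\in\mathcal X,\ y_\gamma=x_\gamma\text{ for all }\gamma<\alpha\,\},\\
B_\alpha(x)&=\{\,hx_\alpha: h\in B,\ hx_\gamma=x_\gamma\text{ for all }\gamma<\alpha\,\}.
\end{align*}
Denote their sizes by $a_\alpha(x)$ and $b_\alpha(x)$.
Both numbers are constant on $B$-orbits, and $|Bx|=\prod_\alpha b_\alpha(x)$.

Build a random word in $\mathcal X$ letter by letter, each time choosing uniformly among the letters that still admit a completion.
A word $x$ appears with probability $\prod_\alpha a_\alpha(x)^{-1}$.
So its orbit appears with probability
\begin{equation}\label{eq:prob}
\prod_\alpha\frac{b_\alpha(x)}{a_\alpha(x)}.
\end{equation}

We claim that
\begin{equation}\label{eq:ab}
\beta\lessdot\alpha\quad\Longrightarrow\quad a_\alpha(x)\le b_\beta(x).
\end{equation}
Since $x$ is symmetric, some $g\in K$ fixes $x$ and induces the permutation $s$ from \eqref{eq:shift}.
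Suppose $y\in\mathcal X$ agrees with $x$ before $\alpha$.
Then $gy$ agrees with $gx=x$ before $\beta$.
Since $y$ is symmetric, $gy=hy$ for some $h\in B$.
But $y$ agrees with $x$ up to and including $\beta$.
Therefore $hx_\gamma=x_\gamma$ for $\gamma<\beta$, and $hx_\beta=(gy)_\beta=g(y_\alpha)$.
Thus $g$ maps $A_\alpha(x)$ into $B_\beta(x)$, which proves \eqref{eq:ab}.

By \eqref{eq:width}, the positions split into $w\le CR/(q\sqrt t)$ chains of the form $\beta_1\lessdot\dots\lessdot\beta_k$.
By \eqref{eq:ab}, the factors of \eqref{eq:prob} along such a chain have product at least $b_{\beta_k}(x)/a_{\beta_1}(x)\ge1/\omega$.
So every orbit has probability at least $\omega^{-w}$, and there are at most $\omega^w$ orbits.
\end{proof}

In the next statement the stabilizers may induce different permutation groups on the positions.
No assumption is made on $G$.

\begin{proposition}\label{prop:words}
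Suppose a finite group $G$ acts on $r$ alphabets, each with fewer than $\omega$ letters, where $\omega\ge2$ is an integer.
Then the homogeneous transversals form at most $\omega^{Cr/\sqrt{\log 2r}}$ orbits.
\end{proposition}

\begin{proof}
Add a blank letter to each alphabet.
A homogeneous transversal becomes a word $x$ whose stabilizer is transitive on its \emph{support}, the set of non-blank positions.
Let $\ell$ be the size of the support.
There are at most $(r\omega)^{\sqrt r}$ words with $\ell\le\sqrt r$, which is within the required bound.
So assume that $\ell>\sqrt r$.

\emph{Choice of a prime.}
For a prime $q$ and an integer $a\ge1$, put
\[\eps(q,a)=\frac{\log q}{q\sqrt a}.\]
Write $\ell=\prod p^{a_p}$.
Among these prime powers choose the one, say $q^a$, with the least value $\eps=\eps(q,a)$.
Then
\[\log\ell=\sum_p a_p\log p\le\frac1{\eps^2}\sum_p\frac{\log^3p}{p^2},\]
and hence
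\begin{equation}\label{eq:eps}
\eps\le C/\sqrt{\log 2r}.
\end{equation}
There are at most $r$ possibilities for $q^a$.
So it suffices to fix $q^a$ and to bound the number of orbits by $\omega^{C\eps r}$.

Fix a Sylow $q$-subgroup $P$ of $G$.
Let $Q$ be a Sylow $q$-subgroup of the stabilizer of $x$.
Since the stabilizer is transitive on the support, the size of every $Q$-orbit in the support is divisible by $q^a$.
Moving $x$ within its $G$-orbit, we may assume that $Q\le P$.
From now on we count $P$-orbits.
The positions whose $P$-orbit has fewer than $q^a$ elements are blank, and we discard them.

\emph{Cells.}
Put $b=\lfloor a/3\rfloor$ and $t=\lceil a/3\rceil$.
Note that $t\le b+1$, $a-b-t\ge b$, and $a\le3b+2$.
In particular,
\[\eta:=\frac{(b+1)\log q}{q^{b+1}}\le C\eps.\]
Since $P$ is a $q$-group, the positions admit a $P$-invariant partition into \emph{cells} of size $q^b$.
Fix such a partition, and let $R\le r/q^b$ be the number of cells.
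We regard $x$ as a word on the cells, with alphabets of size at most $\omega^{q^b}$.
The $Q$-orbit of a cell that meets the support contains at least $q^{a-b}$ cells.

Choose $g_1,\dots,g_t\in Q$ uniformly and independently.
Take a cell $c$ that meets the support, and let $O_j$ be its orbit under $\langle g_1,\dots,g_j\rangle$.
The size of $O_j$ is a power of $q$.
If it equals $q^j$, then $g_{j+1}c\in O_j$ with conditional probability at most $q^{j-a+b}$; if this event does not occur, then $|O_{j+1}|\ge q^{j+1}$.
So the probability that $|O_t|<q^t$ is at most
\[\sum_{j=0}^{t-1}q^{j-a+b}\le 2q^{-b-1}=:\delta.\]
Note that $\delta\le1$ and $\delta\le2\eta$.

Call a cell \emph{short} if its orbit under $\langle g_1,\dots,g_t\rangle$ has fewer than $q^t$ elements, and \emph{long} otherwise.
By the estimate above, for each $x$ we can choose $g_1,\dots,g_t$ so that at most $\delta R$ short cells meet the support.

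\emph{The count.}
Record the permutations of the cells induced by $g_1,\dots,g_t$.
A $q$-group of permutations of $R$ objects has order at most $q^{R/(q-1)}$.
So there are at most $q^{tR/(q-1)}\le2^{2\eta r}$ possibilities.
These permutations generate a group $S$, and they determine which cells are short.

Next record the restriction $y$ of $x$ to the short cells.
The number of possibilities is at most
\[\omega^{q^b\delta R}\sum_{j\le\delta R}\binom Rj
\le\omega^{\delta r}(3/\delta)^{\delta R}
\le\omega^{C\eta r}.\]

Fix the recorded data.
Let $K\le P$ consist of the elements that permute the cells by an element of $S$ and fix $y$.
For every word $x$ with these data, the corresponding $g_1,\dots,g_t$ lie in $K$, fix $x$, and induce generators of $S$.
So the restriction of $x$ to the long cells is a symmetric word for $K$.
By Lemma~\ref{lem:chains}, the words with these data lie in at most
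\[\bigl(\omega^{q^b}\bigr)^{CR/(q\sqrt t)}\le\omega^{C\eps r}\]
orbits of $K$.
The product of the three bounds is at most $\omega^{C\eps r}$, and \eqref{eq:eps} finishes the proof.
\end{proof}

\parbf{Linear groups.}
The first lemma lets us list the fixed subspaces of a small group.

\begin{lemma}\label{lem:generators}
Suppose a finite group $F$ acts linearly on a space of dimension $u$.
Then $\Fix F$ is the common fixed subspace of $\lfloor\log u\rfloor+1$ elements of $F$.
\end{lemma}

\begin{proof}
We may assume that $\KK=\RR$ and that the action is orthogonal.
Let $L$ be a subspace of $(\Fix F)^\perp$, and let $p$ be the orthogonal projection onto $L$.
Then $\sum_{g\in F}pg=0$, so $\tr(pg)\le0$ for some $g\in F$.
If $k=\dim(L\cap\Fix g)$, then $\tr(pg)\ge k-(\dim L-k)$.
Thus $k\le\frac12\dim L$.
It remains to start with $L=(\Fix F)^\perp$ and iterate.
\end{proof}

We need the following facts about a finite quasisimple group $L$.
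This is the only place where the classification enters.
\begin{enumerate}
\item[(i)] $L$ is generated by two elements \cite{AG}.
\item[(ii)] If $L/Z(L)$ is not alternating and $L$ has a nontrivial complex representation of dimension $d$, then $\log|L|\le C\log^2d$; this follows from \cite{LS}.
\item[(iii)] If $L/Z(L)=A_m$ and $m$ is large, then $|L|\le m!$. Moreover, the only nontrivial irreducible complex representation of $L$ of dimension less than $m^2/5$ is the standard representation of $A_m$; see \cite{rasala,schur}.
\end{enumerate}
Here the standard representation is the space $\KK^m_0\subset\KK^m$ of vectors with zero sum of coordinates, or its complexification.

Suppose that a finite group $H<\GL(W)$ is primitive.
By Clifford's theorem, the restriction of $W$ to a normal subgroup is a multiple of one irreducible representation over $\KK$.
This has two consequences.
The irreducible complex constituents of the restriction are Galois conjugate, so each of them is faithful.
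Also, an abelian normal subgroup spans a field in $\operatorname{End}W$, and therefore it is cyclic.

\begin{lemma}\label{lem:primitive}
There is a constant $D_0$ with the following property.
If a finite group $H<\GL(W)$ is primitive and $d=\dim W>D_0$, then one of the following holds.
\begin{enumerate}
\item[(a)] $H$ has an abelian normal subgroup $Z$ such that $\log[H:Z]\le d^{3/4}$.
\item[(b)] $W$ is a quotient of a representation with $m$ blocks of dimension $d/(m-1)$, where $m-1\ge\sqrt d\ge4$ and the block group is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a maximal abelian normal subgroup of $H$, and let $N$ be its centralizer.
The field spanned by $Z$ has degree at most $d$, so $[H:N]\le d$.
Let $\Phi$ be the Fitting subgroup of $N$, and let $E=L_1\cdots L_k$ be the product of the components of $N$.
Both $\Phi$ and $E$ are normal in $H$.

By maximality, $Z$ contains every characteristic abelian subgroup of $\Phi$.
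In particular, $Z$ is the center of $\Phi$.
The nilpotency class of $\Phi$ is at most $2$; otherwise the next to last nontrivial term of its lower central series would be abelian and not central.
Hence each $g\in\Phi\setminus Z$ is conjugate to $gz$ for some $z\in Z\setminus\{1\}$.
So a faithful irreducible character $\chi$ of $\Phi$ vanishes outside $Z$, and
\[[\Phi:Z]=\chi(1)^2\le d^2.\]
An irreducible complex constituent of the restriction of $W$ to $E$ is a tensor product of faithful irreducible representations of the groups $L_j$.
Their dimensions $d_j\ge2$ satisfy $d_1\cdots d_k\le d$.
In particular, $k\le\log d$.

The centralizer in $N$ of the generalized Fitting subgroup $\Phi E$ is the center of $\Phi$; see \cite[\S31]{aschbacher}.
So $N/Z$ acts faithfully on $\Phi E$ by conjugation, and it fixes $Z$ pointwise.
The group $\Phi$ is generated by $Z$ and at most $2\log d$ other elements.
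Each of them, say $g$, has at most $d^4$ possible images.
Indeed, there are at most $d^2$ cosets of $Z$; and if $g^e\in Z$ with $1\le e\le d^2$, then each coset contains at most $e$ elements with the same $e$-th power as $g$.
The components are permuted, and by (i) each has two generators.
Therefore
\[\log[H:Z]\le C\log^2d+2\log d\cdot\max_j\log|L_j|,\]
where the last term is absent if $k=0$.
If no component has simple quotient $A_m$ with $m>d^{2/3}$, then (ii) and (iii) bound the right-hand side by $Cd^{2/3}\log^2d$.
This gives (a).

Otherwise, let $L=L_1$ be such a component.
Since $d_1\le d<m^2/5$, fact (iii) shows that $L=A_m$ and that its representation is standard.
Since $d_1\cdots d_k\le d$, there is only one such component, so $L$ is normal in $H$.
The standard representation is absolutely irreducible and defined over $\QQ$.
Hence $W=\KK^m_0\otimes U$, where $L$ acts on the first factor.

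The action of $H$ on $L$ by conjugation defines a homomorphism $\pi\colon H\to\operatorname{Aut}A_m=S_m$.
The operator $(\pi(h)\otimes1)^{-1}h$ commutes with $L$.
So $h=\pi(h)\otimes\rho(h)$, where $\rho$ is a representation of $H$ on $U$.
It is trivial on $L$, and it is irreducible because $W$ is.

Now $W$ is a quotient of $\KK^m\otimes U$, which has $m$ blocks isomorphic to $U$.
The group $L$ permutes them transitively and $\rho(L)=1$.
So the block group is all of $\rho(H)$, and (b) holds.
\end{proof}

Below, $C_D$ denotes a constant that depends only on $D$.

\begin{corollary}\label{cor:blocks}
Let $D\ge D_0$.
Every irreducible representation $V$ of a finite group is a quotient of a representation with $r$ blocks of dimension $u$ such that
\[ru\le\exp(2/\sqrt D)\cdot\dim V\]
and the block group $H$ has a cyclic normal subgroup $Z$ that spans a field and satisfies
\[\log[H:Z]\le C_D\,u^{3/4}.\]
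\end{corollary}

\begin{proof}
Write $V$ as induced from a primitive representation of dimension $d$.
If $d\le D$, then Jordan's theorem provides an abelian normal subgroup of index bounded in terms of $D$, and we are done.
We are also done if $d>D$ and (a) holds in Lemma~\ref{lem:primitive}.

Otherwise (b) holds.
Induction is transitive and preserves surjections.
So $V$ is a quotient of a representation induced from an irreducible one of dimension at most $d/4$.
The total dimension has grown by the factor $m/(m-1)\le1+d^{-1/2}$.
Pass to primitive blocks again and repeat.
The values of $d$ at which the dimension grows exceed $D$ and decrease at least fourfold at each step.
So the product of the factors is at most $\exp(2/\sqrt D)$.
\end{proof}

\section{The proof}

Both upper bounds follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $V^+=U_1\oplus\dots\oplus U_r$ be a representation of $G$ provided by Corollary~\ref{cor:blocks}, and let $N=ru$ be its dimension.
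Then
\[\log\sigma(V^+)\le
\begin{cases}
C_D\,N/\sqrt{\log 2N}&\text{if }\KK=\QQ,\\
N/2+C_D\,N/\sqrt{\log 2N}&\text{if }\KK=\RR.
\end{cases}\]
\end{lemma}

\begin{proof}
Let $F\le G$, and let $F_i$ be the stabilizer of the block $U_i$ in $F$.
Suppose that for each $i$ we are given a set of nonzero vectors that spans $U_i\cap\Fix F_i$.
Then $\Fix F$ is spanned by the vectors
\begin{equation}\label{eq:v}
v=\sum_{g\in F/F_i}gw,
\end{equation}
where $i$ is arbitrary and $w$ runs over the given set in $U_i$.
The summands in \eqref{eq:v} lie in different blocks.

We will construct $G$-equivariant alphabets $\Omega_1,\dots,\Omega_r$ with fewer than $\omega$ letters each, where $\log\omega\le C_D\,u^{4/5}$.
Let $M$ be the number of orbits of homogeneous transversals.
Since $\log 2N\le\log 2r\cdot\log 2u$, Proposition~\ref{prop:words} will give
\begin{equation}\label{eq:M}
\log M\le C_D\,\frac{r\,u^{4/5}}{\sqrt{\log 2r}}\le C_D\,\frac N{\sqrt{\log 2N}}.
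\end{equation}
Put $t=\lfloor\log u\rfloor+1$.

\emph{Case 1: $\KK=\QQ$, or $\KK=\RR$ and $Z$ spans $\RR$.}
Over $\QQ$, Euler's function of $|Z|$ is at most $u$; over $\RR$, we have $|Z|\le2$.
In both cases $|Z|\le2u^2$, so $\log|H|\le C_D\,u^{3/4}$.

By Lemma~\ref{lem:generators}, the group $H$ has at most $|H|^t$ fixed subspaces in $U_1$.
Choose a basis in each, and let $\Omega_1$ be the union of the $H$-orbits of these vectors.
Then $|\Omega_1|\le u|H|^{t+1}$, which is small enough.
Put $\Omega_i=g\Omega_1$, where $gU_1=U_i$; this does not depend on the choice of $g\in G$.

In \eqref{eq:v} we may take $w\in\Omega_i$.
Then $v$ is the sum of the letters of a homogeneous transversal.
So these sums form a spanning set, and $\sigma(V^+)\le M$.

\emph{Case 2: $\KK=\RR$ and $Z$ spans $\CC$.}
Now $U_1$ is a complex space, so $r\le N/2$.
Each element of $H$ is linear or antilinear.
Let $\TT$ be the circle of unit complex scalars; it contains $Z$ and is normalized by $H$.
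Put $h=[H:Z]$.
The group $H\TT$ consists of at most $h$ cosets of $\TT$.

Let us count the nonzero fixed subspaces of $H$ up to multiplication by $\TT$.
Suppose $J\le H$ fixes a nonzero vector.
Then $J\cap\TT=\{1\}$, so $|J|\le h$.
Let $J^+$ be the subgroup of linear elements of $J$.
In a linear coset of $\TT$, the equation $g^e=1$ has at most $e$ solutions.
So $H$ has at most $h^3$ linear elements of order at most $h$.
By Lemma~\ref{lem:generators}, there are at most $h^{3t}$ possibilities for the complex subspace $\Fix J^+$.

If $J\ne J^+$, then $\Fix J=\Fix J^+\cap\Fix g$ for an antilinear element $g$.
For $\lambda\in\TT$ we have $\lambda g\lambda^{-1}=\lambda^2g$.
So, up to multiplication by $\TT$, the space $\Fix J$ depends only on $\Fix J^+$ and the coset $g\TT$.
In total we get at most $(h+1)h^{3t}$ subspaces.

Choose a real basis in each of them.
Consider the circles $g\TT w$, where $w$ is a basis vector and $g\in H$.
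There are at most $u(h+1)h^{3t+1}$ such circles, and every fixed subspace of $H$ is spanned by its vectors that lie on them.
Let $\Omega_1$ contain each circle three times: with each of its two orientations, and without orientation.
This alphabet is small enough.
Define $\Omega_i$ as before.
We equip each circle with the angle metric; these metrics are preserved by $G$.

Let $\tau$ be a homogeneous transversal with $\ell\le r$ letters.
Denote by $T_\tau\subset V^+$ the set of sums with one summand on each circle of $\tau$.
It is a flat $\ell$-torus, and the stabilizer $G_\tau$ acts on it isometrically.

In \eqref{eq:v} we may take $w$ on a circle of $\Omega_i$.
The group $F_i$ preserves this circle, and there are two possibilities.

Suppose that some element of $F_i$ reverses the circle.
Let $\tau$ be the $F$-orbit of the unoriented letter.
It is a homogeneous transversal, and $v\in T_\tau$.
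An $F$-invariant vector tangent to $T_\tau$ at $v$ has zero component in $U_i$; by transitivity, it vanishes.
So $v$ is a vertex of $T_\tau$.
By Lemma~\ref{lem:vertices}, the vertices form at most $2^\ell$ orbits of $G_\tau$.
Select one vector from each orbit.

Suppose that $F_i$ preserves the orientations of the circle.
Choose an orientation, and let $\tau$ be the $F$-orbit of this oriented letter.
Again, $\tau$ is a homogeneous transversal and $v\in T_\tau$.
Rotating all circles of $\tau$ by the same angle in the positive direction, we get a circle action on $T_\tau$ that commutes with $G_\tau$.
Each of its orbits spans a $2$-plane in $V^+$, and the orbit through $v$ is fixed pointwise by $F$.
The quotient of $T_\tau$ by this action is a flat $(\ell-1)$-torus.
Its tangent space at the image of $v$ is $\RR^\ell/\RR(1,\dots,1)$, and $F$ acts on it by permuting the coordinates transitively.
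So the image of $v$ is a vertex.
By Lemma~\ref{lem:vertices}, the vertices of the quotient form at most $2^{\ell-1}$ orbits of $G_\tau$.
Take one vertex from each orbit and select two linearly independent vectors on the circle above it.

Make these selections for one transversal $\tau$ in each $G$-orbit, and let $X$ be the union of the $G$-orbits of the selected vectors.
In the first situation $v\in X$.
In the second, $v$ is a linear combination of two vectors in $X\cap\Fix F$.
So $X$ is spanning, and
\[\sigma(V^+)\le2^rM\le2^{N/2}M.\]
In both cases the lemma follows from \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Fix $D\ge D_0$.
Split $\RR^n$ into at most $n$ irreducible summands.
Applying Corollary~\ref{cor:blocks} and Lemma~\ref{lem:main} to each of them and using \eqref{eq:sigma}, we get
\[\log\mu(G)\le\exp(2/\sqrt D)\cdot\frac n2+C_D\,\frac n{\sqrt{\log 2n}}.\]
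Both upper bounds follow by choosing first $D$ and then $n$ large.

Now let us construct the example.
Let $P=(\ZZ/2)^s$ with $s\ge1$, and put $r=2^s$ and $n=2r$.
We identify $\RR^n$ with the space $\CC^P$ of complex functions on $P$.
For $\theta\in\RR^P$, consider the function $v_\theta=\exp(2\pi i\theta)$, and let $m_\theta$ be multiplication by $v_\theta$.

Let $K=P\times\ZZ/2$ act on $\CC^P$ by translations of the argument and complex conjugation.
Then $\Fix K$ is the line of real constants.
Let $K$ act on $\RR^P$ by translations of the argument and change of sign.
Then $kv_\theta=v_{k\theta}$ and $km_\theta k^{-1}=m_{k\theta}$ for $k\in K$.

Let $\Lambda\subset\RR^P$ be the lattice with basis $\chi/r$, where $\chi$ runs over the $r$ characters $P\to\{\pm1\}$.
The indicator of a point $x\in P$ equals $\sum_\chi\chi(x)\cdot\chi/r$; hence $\Lambda\supset\ZZ^P$.
Each element of $K$ multiplies each basis vector by $\pm1$.
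Therefore
\[G=\{\,m_\lambda k:\lambda\in\Lambda,\ k\in K\,\}\]
is a finite group of isometries, and
\begin{equation}\label{eq:half}
\theta-k\theta\in\Lambda\qquad\text{for all }\theta\in\tfrac12\Lambda\text{ and }k\in K.
\end{equation}

Take $\theta\in\frac12\Lambda$.
By \eqref{eq:half}, we have $m_\theta km_\theta^{-1}=m_{\theta-k\theta}k\in G$.
So $m_\theta Km_\theta^{-1}$ is a subgroup of $G$, and its fixed subspace is the line $\RR v_\theta$.
By \eqref{eq:half} again,
\[Gv_\theta=\{\,v_{\theta+\lambda}:\lambda\in\Lambda\,\}.\]
Since $\Lambda\supset\ZZ^P$, the $2^r$ cosets in $\frac12\Lambda/\Lambda$ give different orbits of vectors.
The constant function $\frac12$ lies in $\Lambda$, so $-1\in G$, and these cosets also give different orbits of lines.
Thus $\mu(G)\ge2^{n/2}$, and $\Sph^{n-1}/G$ has at least $2^{n/2}$ extremal points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
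The upper bound is obtained as above, with $\KK=\QQ$ and $D=D_0$.

For the lower bound, let $P=(\ZZ/2)^s$ and $j=\lceil s/2\rceil$.
We regard functions $P\to\ZZ/2$ as polynomials in $s$ variables with square-free monomials.
Let $G$ be the group of signed permutation matrices on $\ZZ^P$ generated by the translations of $P$ and the multiplications by $(-1)^f$ with $\deg f<j$.

Let $h$ be a sum of monomials of degree $j$.
For any $a\in P$, the polynomial $h(x+a)-h(x)$ has degree less than $j$.
So $G$ contains the conjugate of the group of translations by the multiplication by $(-1)^h$.
The fixed subspace of this subgroup is the line spanned by $(-1)^h$.
Neither the action of $G$ nor a change of sign affects the terms of degree $j$.
Hence different $h$ give different orbits of lines, and
\[\log\mu(G)\ge\binom sj\ge\frac{2^s}{2\sqrt s}.\]

For arbitrary $n$, take $s=\lfloor\log n\rfloor$.
Let $G\times\{\pm1\}$ act on $\ZZ^P\oplus\ZZ^{n-2^s}$, each factor on its own summand.
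The lines above remain fixed subspaces, and they still lie in different orbits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
By Theorem~\ref{thm:lattice}, there is $M=2^{Cn/\sqrt{\log n}}$ that bounds $\mu$ for all rational representations of dimension at most $n$.
We claim that the $k$-dimensional fixed subspaces of such a representation $V$ form at most $M^k$ orbits.

This is clear for $k=0$.
If $k>0$, then a $k$-dimensional fixed subspace $L$ contains a minimal nonzero one, say $L_1$.
Up to the action of the group, there are at most $M$ possibilities for $L_1$.
The pointwise stabilizer of $L_1$ acts on $V/L_1$, and $L/L_1$ is a fixed subspace for this action.
The claim follows by induction on $k$.

By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Lambda$, and the linear parts form a finite group that preserves $\Lambda$.
The direction $L$ of an affine subspace in the statement is a fixed subspace of this finite group.
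So, up to the action of $\Gamma$, there are at most $M^k$ directions.

Fix $L$, and let $\Gamma_L\le\Gamma$ consist of the elements whose linear part preserves $L$.
Since $L$ is rational with respect to $\Lambda$, the group $\Gamma_L$ acts on $\RR^n/L$ as a crystallographic group.
Our affine subspaces with direction $L$ project to vertices of this action.
By Lemma~\ref{lem:vertices}, they form at most $2^{n-k}$ orbits.
This proves the first statement.
The second follows since a maximal finite subgroup is the pointwise stabilizer of its fixed point set.
\end{proof}

\section{Final remarks}

\parbf{Alexandrov spaces.}
Gerencs\'er and Harangi \cite{GH} constructed $2^{m-1}+1$ points in $\RR^m$ that form only acute angles.
Map a small copy of this set to $\Sph^m$ by the exponential map and take its convex hull.
The result has curvature $\ge1$, and all the given points are extremal in it.
So the upper bound in Theorem~\ref{thm:sphere} does not follow from the lower curvature bound alone.

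\parbf{Other dimensions.}
Adding a summand as in the proof of Theorem~\ref{thm:lattice}, we get a group $G<\mathrm O(n)$ with $\mu(G)>2^{n/4}$ for every $n\ge4$.
Thus the growth is exponential in all dimensions, and
\[\limsup_{n\to\infty}\ \max_{G<\mathrm O(n)}\mu(G)^{1/n}=\sqrt2,\]
where $G$ runs over finite groups.
We do not know the lower limit.

\parbf{The classification.}
The examples and Proposition~\ref{prop:words} do not use the classification of finite simple groups.
Neither do the upper bounds for solvable groups, since in that case there are no components in Lemma~\ref{lem:primitive}.

\parbf{The Euclidean problem.}
The number of conjugacy classes of maximal finite subgroups is multiplicative under direct products.
So a bound $2^{n+o(n)}$ for all crystallographic groups would already give the conjectured bound $2^n$.
Corollary~\ref{cor:flat} provides such a bound only for the subgroups whose fixed point sets have dimension $o(\sqrt{\log n})$.
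This is not enough, because these dimensions add up in a product.

\end{document}
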